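\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{problem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\bk{\Bbbk}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cY{\mathcal Y}
\def\eps{\varepsilon}
\def\av{\operatorname{av}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}

\title[Cup products in unordered configuration spaces]{Homotopy invariance of the rational cohomology algebra of unordered configuration spaces}
\author{Claude}
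\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented manifold of even dimension and let $C_n(M)$ be its space of unordered configurations of $n$ points. We construct the algebra $H^*(C_n(M);\Q)$ from a Sullivan model of $M$, with no hypothesis on the fundamental group. In particular this algebra is a homotopy invariant of $M$. We draw two consequences:

-- if $M$ is formal, the algebra is the cohomology of the F\'elix--Tanr\'e algebra $(C_n^H,d)$; more generally, any Poincar\'e duality model of $M$ may be substituted for $H=H^*(M;\Q)$;

-- for every $n\geq 3$, the algebra is not determined by $H$, even for simply connected manifolds.

We also show that the invariant Cohen--Taylor spectral sequence collapses over $\F_p$ for $p>n$. This answers the two open problems of F\'elix and Tanr\'e.
\end{abstract}

\maketitle

Throughout, $M$ is a closed, connected, oriented topological manifold of dimension $N$. We write $F(M,n)\subset M^n$ for the space of $n$-tuples of distinct points, and $C_n(M)=F(M,n)/\Sigma_n$. Let $\bk$ be $\Q$ or $\F_p$ with $p>n$, and put $H=H^*(M;\bk)$.

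The Cohen--Taylor spectral sequence $\cE(M,n,\bk)$ of \cite{CT} is, up to reindexing, the Leray spectral sequence of the inclusion $F(M,n)\subset M^n$, see \cite{To}. For $N$ even its first term is
$$E_1=\big(\land(e_{ij})\otimes H^{\otimes n}\big)\big/\big(e_{ij}(a_i-a_j),\ e_{ij}e_{jk}+e_{jk}e_{ki}+e_{ki}e_{ij}\big),\qquad d_1e_{ij}=\Delta_{ij}.$$
Here $e_{ij}=e_{ji}$ has degree $N-1$, the symbol $a_i$ stands for $a\in H$ placed in the $i$-th factor, and $\Delta\in H\otimes H$ is the diagonal class. The invariants $\cE(M,n,\bk)^{\Sigma_n}$ converge to $H^*(C_n(M);\bk)$. The main theorem of F\'elix and Tanr\'e \cite{FTa} identifies $E_1^{\Sigma_n}$ with an explicit differential algebra
\begin{equation}\label{eq:CnH}
C_n^H=\bigoplus_r\land^{n-2r}H\otimes\land^r(s^{N-1}H),
\end{equation}
whose $r$-th summand comes from the products of $r$ generators $e_{ij}$ with disjoint pairs of indices. They obtain the algebra $H^*(C_n(M);\Q)$ when $M$ is complex projective, using \cite{Kr,To}, and when $N$ is odd, in which case it is $\land^nH$. For the other manifolds they obtain its associated graded algebra. They ask whether the spectral sequence collapses over $\F_p$ for $N$ even (Problem~1), and whether the rational algebra can be recovered in all cases (Problem~2).

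The rational Betti numbers of $C_n(M)$ are now well understood \cite{FTh,Kn,RW}. For the product, the strongest general results are those of Idrissi \cite{Id1} and of Campos and Willwacher \cite{CW}. They determine the real homotopy type of $F(M,n)$ from that of $M$ when $M$ is smooth and \emph{simply connected}. Willwacher \cite{Wi} gives rational models for parallelized manifolds, and Idrissi \cite{Id2} has integral results for highly connected ones. For an arbitrary fundamental group, the model of \cite{CW} involves configuration space integrals which are not known to be determined by the homotopy type of $M$. Moreover the homotopy type of a configuration space is then not a homotopy invariant of $M$ \cite{LoS}.

We solve Problem~2 in the remaining case, that of even dimension. To a Sullivan algebra $A$ we attach, by homological algebra alone, a graded algebra $\cH_n(A)$ (Definition~\ref{def:H}).

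\begin{theorem}\label{thm:main}
Let $N$ be even and let $A$ be a Sullivan model of $M$. For every $n\geq2$ there is an isomorphism of graded algebras
$$H^*(C_n(M);\Q)\cong\cH_n(A).$$
In particular, if two closed oriented manifolds are homotopy equivalent, or only have a common Sullivan model, then their unordered configuration spaces have isomorphic rational cohomology algebras.
\end{theorem}

The idea is to let $H^*(C_n(M))$ act on the compactly supported cohomology. This action is faithful, and the compactly supported cochains depend only on $A$ \cite{BG,Pe}. All the operators come from forms on $M^n$ and from a single null-homotopy of $\Delta$ on two points. The algebra $A$ determines this null-homotopy only up to a Hochschild cohomology class, an analogue of the one-loop terms of \cite{CW,NW}. The heart of the proof is that this ambiguity disappears on the $\Sigma_n$-invariants.

The answer has a closed form when $M$ has a \emph{Poincar\'e duality model}. This is a finite dimensional commutative differential graded algebra (cdga) $P$, quasi-isomorphic to $A$, with a chain map $\int\colon P\to\Q$ of degree $-N$ such that the pairing $\int ab$ is perfect. Replacing $H$ by $P$ in $E_1$ gives the algebra of Lambrechts and Stanley \cite{LS2}. We denote its invariants by $C_n^P$. They are given by \eqref{eq:CnH}, and by the product formula of \cite{FTa}, with $P$ in place of $H$.

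\begin{theorem}\label{thm:PD}
Let $N$ be even and let $P$ be a Poincar\'e duality model of $M$. Then $H^*(C_n(M);\Q)\cong H(C_n^P,d)$ as algebras. In particular $H^*(C_n(M);\Q)\cong H(C_n^H,d)$ as algebras for every formal manifold $M$.
\end{theorem}

Such models also exist for nilmanifolds, and whenever $H^1(M;\Q)=0$ \cite{LS1}. With real coefficients and for smooth simply connected $M$, Theorem~\ref{thm:PD} follows from \cite{Id1,CW}.

Since the spectral sequence collapses, one might expect that $H(C_n^H,d)$ is the cohomology algebra for every $M$. This holds for $n\leq 2$: there $d$ is injective on $s^{N-1}H$, so the cohomology lies in filtration zero. It fails for every larger $n$.

\begin{theorem}\label{thm:example}
There are closed oriented smooth manifolds $M$ and $M'$ with isomorphic rational cohomology algebras such that, for every $n\geq3$, the algebras $H^*(C_n(M);\Q)$ and $H^*(C_n(M');\Q)$ are not isomorphic. They can be taken of dimension $4$, or simply connected of dimension $18$.
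\end{theorem}

Finally, Problem~1 has a positive answer.

\begin{theorem}\label{thm:collapse}
Let $N$ be even and let $\bk=\Q$ or $\bk=\F_p$ with $p>n$. The spectral sequence $\cE(M,n,\bk)^{\Sigma_n}$ collapses at level~$2$.
\end{theorem}

This last statement is much easier than the others. Over $\Q$ it is in \cite{FTa}, and for surfaces it is closely related to \cite{CZ}. Our proof is the rational argument of Randal-Williams \cite{RW}, arranged so that it divides only by $n!$.

We do not treat non-orientable manifolds, nor the product over $\F_p$. Our method also stops at the cohomology algebra, and we have not been able to decide the following question.

\begin{problem}
Does a Sullivan model of $M$ determine a Sullivan model of $C_n(M)$, whatever the fundamental group of $M$?
\end{problem}

Sections~\ref{sec:operators} and~\ref{sec:H} construct $\cH_n(A)$. Section~\ref{sec:two} removes the ambiguity on two points. Theorems~\ref{thm:main}, \ref{thm:PD}, \ref{thm:example} and~\ref{thm:collapse} are then proved in Sections~\ref{sec:main}, \ref{sec:PD}, \ref{sec:example} and~\ref{sec:modp} respectively. From now on $N$ is even and $n\geq2$. The ground field is $\Q$, except in Section~\ref{sec:modp}. Modules are differential graded, and $L^\vee$ denotes the graded dual of $L$.

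\section{Operators generated by null-homotopies}\label{sec:operators}

Let $R$ be a cdga, $L$ an $R$-module and $\widetilde L\to L$ a semifree resolution. Consider the pairs $(\kappa,W)$, where $\kappa\in R$ is a cocycle and $W\in\End_R(\widetilde L)$ satisfies $[d,W]=\kappa\cdot\mathrm{id}$. We denote by $Z_R(L)$ the space of these pairs modulo those of the form $(dr,\,r+[d,V])$.

This is the cohomology of the cone of $R\to\mathrm{RHom}_R(L,L)$. It is therefore an $H(R)$-module, it is invariant under quasi-isomorphisms of $L$, and there is an exact sequence
\begin{equation}\label{eq:exact}
H(R)\longrightarrow\Ext_R(L,L)\longrightarrow Z_R(L)\longrightarrow H(R)\longrightarrow\Ext_R(L,L),
\end{equation}
whose third arrow is $[\kappa,W]\mapsto[\kappa]$. A null-homotopy $W$ of $\kappa$ on $L$ itself also defines a class $[\kappa,W]$, through $\mathrm{Hom}_R(\widetilde L,L)$.

We use two operations. Both are natural for quasi-isomorphisms and compatible with the corresponding operations on $\Ext$.
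\begin{itemize}
\item[(a)] Let $\varphi\colon R\to R'$ be a morphism of cdga's. Let $\Phi$ be a dg functor from $R$-modules to $R'$-modules which preserves quasi-isomorphisms and sends multiplication by $r$ to multiplication by $\varphi(r)$. Then $(\kappa,W)\mapsto(\varphi\kappa,\Phi W)$ defines a map $Z_R(L)\to Z_{R'}(\Phi L)$.
\item[(b)] Let a finite group $G$ act compatibly on $R$ and $L$. Choose $\widetilde L$ equivariant, and write $\av$ for the average over $G$. Then $(\kappa,W)\mapsto(\av\kappa,\ \av\circ W|_{\widetilde L^G})$ defines a map $Z_R(L)\to Z_{R^G}(L^G)$.
\end{itemize}

Now let $\xi_i=[\kappa_i,W_i]$ be a family of homogeneous elements of $Z_R(L)$. Let $T=R\langle w_i\rangle$ be the free associative algebra over $R$, with $R$ central and $dw_i=\kappa_i$. It acts on $\widetilde L$ by $w_i\mapsto W_i$. We put
$$\cH(\xi)=\mathrm{Image}\big(H(T)\to\End_\Q(H(L))\big).$$

\begin{lemma}\label{lem:span}
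The algebra $\cH(\xi)$ depends only on the linear span of the $\xi_i$. It may be computed on any module quasi-isomorphic to $L$ on which the $\xi_i$ are represented by null-homotopies.
\end{lemma}

\begin{proof}
Replacing $(\kappa_i,W_i)$ by $(\kappa_i+dr_i,W_i+r_i)$ amounts to the change of generators $w_i\mapsto w_i+r_i$. Next, let $q\colon\widetilde L\to L'$ be a quasi-isomorphism, and let $W_i'$ be null-homotopies of the $\kappa_i$ on $L'$ with $qW_i-W_i'q=[d,V_i]$. Define an $R$-linear map $h\colon T\to\mathrm{Hom}_R(\widetilde L,L')$ by
$$h(w_{i_1}\cdots w_{i_m})=\sum_j\pm\,W'_{i_1}\cdots W'_{i_{j-1}}V_{i_j}W_{i_{j+1}}\cdots W_{i_m},$$
with Koszul signs. The sum telescopes and gives $[d,h(t)]+h(dt)=q\circ t-t\circ q$. Hence a cocycle of $T$ acts in the same way on $H(\widetilde L)$ and on $H(L')$. This proves the independence of representatives, and the second assertion.

Finally, if the $\xi'_j$ are linear combinations of the $\xi_i$, represent them by the same combinations of the $(\kappa_i,W_i)$. This gives $\cH(\xi')\subset\cH(\xi)$.
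\end{proof}

\section{The algebra $\cH_n(A)$}\label{sec:H}

Let $A$ be a cdga. We put $A^e=A\otimes A$ and $S=(A^{\otimes n})^{\Sigma_n}$. The complex of Bendersky and Gitler \cite{BG} is the $\Sigma_n$-equivariant $A^{\otimes n}$-module
$$K_n=K_n(A)=\big(\land(\eps_{ij})\otimes A^{\otimes n}\big)\big/\big(\eps_{ij}(a_i-a_j)\big).$$
Here $\eps_{ij}=\eps_{ji}$ has degree~$1$, and the differential is $d_A$ plus multiplication by $\sum_{i<j}\eps_{ij}$. Thus $K_n=\bigoplus_\Gamma\eps_\Gamma A^\Gamma$, where $\Gamma$ runs over the simple graphs on $\{1,\dots,n\}$ and $A^\Gamma$ has one tensor factor $A$ for each component of $\Gamma$. In particular $K_2=A^e\oplus\eps_{12}A$.

A graph is a \emph{matching} if its components have at most two vertices. Let $\overline K_n$ be the quotient of $K_n$ by the submodule spanned by the other graphs. The next lemma is the counterpart for $K_n$ of \eqref{eq:CnH}.

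\begin{lemma}\label{lem:matchings}
The projection $K_n^{\Sigma_n}\to\overline K_n^{\Sigma_n}$ is a quasi-isomorphism. The invariants supported on matchings form a subcomplex of $K_n^{\Sigma_n}$, which it maps isomorphically onto $\overline K_n^{\Sigma_n}$.
\end{lemma}

\begin{proof}
Filter $K_n$ by the number of components. The associated graded complex is the sum, over the partitions $\pi$ of $\{1,\dots,n\}$, of the complexes $A^{\otimes\pi}\otimes\bigotimes_{B\in\pi}\cG_B$, where $\cG_B$ is the complex of connected graphs on $B$. The group $\Sigma_B$ acts only on the factor $\cG_B$. It is thus enough to prove that $\cG_k^{\Sigma_k}$ is acyclic for $k\geq3$.

We use induction on $k$ and take $A=\Q$. The complex $K_k(\Q)$ is an exterior algebra whose differential is multiplication by a non-zero linear form, so it is acyclic. A matching with two or more edges has a symmetry of sign $-1$. So $\overline K_k(\Q)^{\Sigma_k}$ has basis $1,\ \sum\eps_{ij}$, and it is acyclic too. The kernel of the projection on invariants is therefore acyclic. By induction, all its graded pieces other than $\cG_k^{\Sigma_k}$ are acyclic. Hence so is $\cG_k^{\Sigma_k}$.

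If we add an edge to a matching, we get either a matching or a graph $\Gamma$ with a component which is a path on three or four vertices. Reversing this path acts by $-1$ on $\eps_\Gamma A^\Gamma$, so an invariant has no term on $\Gamma$. This proves the second assertion.
\end{proof}

We now extend operators from two points to $n$ points. For an $A^e$-module $L$, put
$$\Phi(L)=\bigoplus_{\Gamma}\eps_\Gamma\,A^\Gamma\otimes_{A^e}L,$$
the sum being over the graphs in which $1$ and $2$ lie in different components. The differential is the internal one plus multiplication by $\sum\eps_{ij}$, the graphs which connect $1$ to $2$ being set to zero. Each summand is the tensor product of $L$ with a tensor power of $A$. So $\Phi$ is a functor to $A^{\otimes n}$-modules of the kind considered in (a).

Let $Q\subset K_n$ be the submodule spanned by the graphs in which $1$ and $2$ are joined by a path avoiding the edge $12$. It is acyclic, with contraction $\partial/\partial\eps_{12}$, and
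$$K_n/Q=\Phi(K_2).$$
Operations (a) and (b) therefore give a linear map
$$Z_{A^e}(K_2)\longrightarrow Z_{A^{\otimes n}}(K_n/Q)=Z_{A^{\otimes n}}(K_n)\longrightarrow Z_S(K_n^{\Sigma_n}),\qquad\xi\longmapsto\xi^{(n)}.$$

\begin{definition}\label{def:H}
The algebra $\cH_n(A)\subset\End_\Q\big(H(K_n^{\Sigma_n})\big)$ is the algebra of Section~\ref{sec:operators} associated with the family of all the $\xi^{(n)}$, for $\xi\in Z_{A^e}(K_2)$ homogeneous.
\end{definition}

This definition involves no choice. We shall see in Remark~\ref{rem:recipe} that one null-homotopy is enough to compute it.

\section{Null-homotopies on two points}\label{sec:two}

In this section $A=(\land V,d)$ is a Sullivan model of $M$. We allow $V^1\neq0$, and $V$ need not be of finite type. Let $I$ be the kernel of the multiplication $A^e\to A$. The following lemma is a differential graded version of a classical property of regular ideals, compare \cite{Qu}.

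\begin{lemma}\label{lem:I2}
The map $\Tor^{A^e}(I^2,A)\to\Tor^{A^e}(I,A)$ is zero.
\end{lemma}

\begin{proof}
We use the standard relative Sullivan model $B=(A^e\otimes\land\overline V,D)$ of the multiplication, where $\overline V^k=V^{k+1}$. See \cite[\S15(c)]{FHT}; it is the cylinder of \cite[Chapter~5]{Ha}, which exists for every Sullivan algebra. It has the following two properties.
\begin{itemize}
\item[---] $D\bar v\equiv v_2-v_1$ modulo the ideal generated by $\overline V$.
\item[---] The quotient $\cL=B/IB=A\otimes\land\overline V$ has differential $d\bar v=-s\,dv$, where $s$ is the derivation of degree $-1$ with $sv=\bar v$ and $s\bar v=0$. In particular $sd=-ds$, and $d$ preserves the word length in $\overline V$.
\end{itemize}
We have $\Tor^{A^e}(I^k,A)=H(I^kB)$. It is enough to show that $H(IB)\to H(IB/I^2B)$ is injective.

The map $H(A)=H(B)\to H(\cL)$ is the inclusion of the summand of length zero. So the connecting map of $0\to IB\to B\to\cL\to0$ identifies $H(A\otimes\land^{\geq1}\overline V)$ with $H(IB)$. Let $\sigma\colon\cL\to B$ be the algebra section $v\mapsto v_1$, $\bar v\mapsto\bar v$. The composite of the connecting map with $H(IB)\to H(IB/I^2B)$ is induced by the derivation
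$$\partial=D\sigma-\sigma d\colon\cL\longrightarrow IB/I^2B=(I/I^2)\otimes_A\cL .$$

The map $a\mapsto a_2-a_1$ from $A$ to $I/I^2$ is the universal derivation. Hence there is an $\cL$-linear map $m\colon(I/I^2)\otimes_A\cL\to\cL$ of degree $-1$ with $m(a_2-a_1)=sa$. It anticommutes with the differentials, and so does $\partial$. Thus $m\partial$ is a derivation of $\cL$ of degree zero which commutes with $d$. It vanishes on $A$, and $m\partial(\bar v)-\bar v$ has length at least~$2$.

On $H(\cL)=\bigoplus_kH(A\otimes\land^k\overline V)$, the map $m\partial$ is therefore multiplication by $k$ on the $k$-th summand, plus terms of greater length. Looking at the lowest non-zero component of a class, we see that it is injective on the part $k\geq1$. Hence so is $\partial$.
\end{proof}

\begin{proposition}\label{prop:key}
For $\xi=[\kappa,W]\in Z_{A^e}(K_2)$, the class $\xi^{(n)}$ depends only on $[\kappa]\in H\otimes H$.
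\end{proposition}

\begin{proof}
By \eqref{eq:exact} we must show that every $f\in\Ext_{A^e}(K_2,K_2)$ has zero image in $Z_S(K_n^{\Sigma_n})$.

\emph{Step 1: factorization through the diagonal.}
By Poincar\'e duality, $A$ is quasi-isomorphic as an $A$-module to a shift of $A^\vee$, and likewise for $A^e$. So, up to shifts and naturally in the $A^e$-module $L$,
\begin{equation}\label{eq:duality}
\Ext_{A^e}(L,A^e)\cong H(L)^\vee,\qquad\Ext_{A^e}(L,A)\cong\Tor^{A^e}(L,A)^\vee.
\end{equation}
Consider the exact sequence $0\to\eps_{12}A\xrightarrow{\iota}K_2\xrightarrow{\pi}A^e\to0$. The product $H\otimes H\to H$ is onto, so $H(\pi)$ is injective. By \eqref{eq:duality}, $\pi f=c\,\pi$ for some $c\in H(A^e)$. Hence $f=c+\iota\tau$ with $\tau\in\Ext_{A^e}(K_2,\eps_{12}A)$. The term $c$ has zero image in $Z_{A^e}(K_2)$, so we may suppose that $f=\iota\tau$.

\emph{Step 2: $\tau$ vanishes on invariants.}
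The inclusion $I\subset K_2$ is an equivariant quasi-isomorphism. The transposition acts on $I/I^2$ by $-1$, so $I^{\Sigma_2}\subset I^2$. By Lemma~\ref{lem:I2} and \eqref{eq:duality}, the restriction of $\tau$ to $I^2$ is zero. Therefore the restriction of $\tau$ to $K_2^{\Sigma_2}$ is zero in the derived category of $(A^e)^{\Sigma_2}$-modules.

\emph{Step 3: from two points to $n$ points.}
The image of $f$ in $\Ext_S(K_n^{\Sigma_n},K_n^{\Sigma_n})$ is obtained by restricting $\Phi(\iota\tau)$ to $K_n^{\Sigma_n}$ and averaging. The projection $K_n\to\overline K_n$ is equivariant and factors through $K_n/Q$. By Lemma~\ref{lem:matchings}, it is enough to show that the composite
\begin{equation}\label{eq:composite}
K_n^{\Sigma_n}\longrightarrow\Phi(K_2)\xrightarrow{\ \Phi(\tau)\ }\Phi(\eps_{12}A)\xrightarrow{\ \Phi(\iota)\ }\Phi(K_2)\longrightarrow\overline K_n
\end{equation}
is zero in the derived category of $S$-modules.

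Discarding the graphs in which $1$ or $2$ is not isolated defines a map $\Phi(L)\to L\otimes K_{n-2}$, natural in $L$. The map $\Phi(\eps_{12}A)\to\overline K_n$ factors through it, because in a matching containing the edge $12$ no other edge meets $1$ or $2$. The projection $K_n\to K_2\otimes K_{n-2}$ is equivariant for the transposition $(12)$. So \eqref{eq:composite} is equal to
$$K_n^{\Sigma_n}\longrightarrow K_2^{\Sigma_2}\otimes K_{n-2}\xrightarrow{\ \tau\otimes1\ }\eps_{12}A\otimes K_{n-2}\longrightarrow\overline K_n.$$
By Step~2, the middle arrow is zero over the algebra $(A^e)^{\Sigma_2}\otimes A^{\otimes(n-2)}$, which contains $S$.
\end{proof}

\section{The cohomology algebra of $C_n(M)$}\label{sec:main}

We write $F_n=F(M,n)$. For a manifold $X$, let $\cA_X$ be the sheaf associated with the presheaf $U\mapsto A_{PL}(U)$. It resolves the constant sheaf, since $X$ is locally contractible. It is soft, since the extension property of $A_{PL}$ provides $0$-forms equal to $0$ and $1$ near two given disjoint closed sets. Its global sections form a cdga $\cA(X)$, natural in $X$, and $A_{PL}(X)\to\cA(X)$ is a quasi-isomorphism. The compactly supported sections $\cA_c(X)$ compute $H_c^*(X)$. We fix a quasi-isomorphism $A\to\cA(M)$.

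\begin{lemma}\label{lem:forms}
The equivariant $A^{\otimes n}$-modules $K_n$ and $\cA_c(F_n)$ are quasi-iso\-mor\-phic. Let $\kappa\in A^e$ be a cocycle and let $\omega\in\cA(F_2)$ satisfy $d\omega=\kappa$. Then multiplication by $\omega$ defines a class $[\kappa,\omega]\in Z_{A^e}(K_2)$, and $[\kappa,\omega]^{(n)}$ is represented on $\cA_c(F_n)^{\Sigma_n}$ by $\av(\kappa_{12})$ and multiplication by $\av(\omega_{12})$.
\end{lemma}

\begin{proof}
Let $M^\Gamma\subset M^n$ be defined by the equations $x_i=x_j$, for $ij\in\Gamma$. Put
$$\cK_n=\bigoplus_\Gamma\eps_\Gamma\,\cA(M^\Gamma),\qquad\cK_n'=\bigoplus_\Gamma\eps_\Gamma\,\cA_c\big(M^\Gamma\cap\{x_1\neq x_2\}\big)\subset\cK_n,$$
with differentials as in $K_n$. The map $K_n\to\cK_n$ is a quasi-isomorphism by the K\"unneth theorem. The stalk at $x$ of the complex of sheaves $\bigoplus\eps_\Gamma\Q_{M^\Gamma}$ is the exterior algebra on those $\eps_{ij}$ for which $x_i=x_j$. It is acyclic unless $x\in F_n$. Hence the inclusions $\cA_c(F_n)\subset\cK_n'\subset\cK_n$ are quasi-isomorphisms. The first assertion is given by $K_n\to\cK_n\leftarrow\cA_c(F_n)$.

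Define the acyclic submodule $Q\subset\cK_n$ by the same graphs as before. Exterior products of forms give a commutative diagram of quasi-isomorphisms
$$\xymatrix{
\Phi(K_2)\ar[r]\ar@{=}[d]&\Phi(\cK_2)\ar[d]&\Phi(\cA_c(F_2))\ar[l]\ar[d]&\\
K_n/Q\ar[r]&\cK_n/Q&\cK_n'\ar[l]&\cA_c(F_n).\ar[l]
}$$
The form $\omega_{12}$ acts on $\Phi(\cA_c(F_2))$, on $\cK_n'$ and on $\cA_c(F_n)$, and the two arrows into $\cK_n'$ commute with this action. So the image of $[\kappa,\omega]$ in $Z_{A^{\otimes n}}(K_n)$ is represented by multiplication by $\omega_{12}$ on $\cA_c(F_n)$. It remains to average.
\end{proof}

As $N$ is even, the Thom class in $H^N(M^2,F_2)$ is $\Sigma_2$-invariant. We represent it by an invariant pair $(\Delta,g)$, where $\Delta\in A^e$ is a cocycle, $g\in\cA^{N-1}(F_2)$ and $dg=\Delta$. Let $b$ run through cocycles of $A$ representing a homogeneous basis of $H$, and put
$$Y=\big(S\otimes\land(w_b),\ dw_b=\av(\Delta_{12}b_1)\big).$$
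This algebra is modelled on the section space used in \cite{FTh}. There is a morphism of cdga's $Y\to\cA(F_n)^{\Sigma_n}$ with $w_b\mapsto\av(g_{12}b_1)$.

\begin{proposition}\label{prop:onto}
The induced map $H(Y)\to H^*(C_n(M))$ is surjective.
\end{proposition}

\begin{proof}
Let $j\colon F_n\to M^n$ be the inclusion. Consider the sheaf of cdga's $\cY=\cA_{M^n}\otimes\land(g_{ij})_{i<j}$, with $dg_{ij}=\Delta_{ij}$, and its obvious map to $j_*\cA_{F_n}$. Filter $\cY$ by word length in the $g_{ij}$. The $r$-th graded piece has a single cohomology sheaf, the constant sheaf $\land^r(g_{ij})$ in degree $r(N-1)$. So this filtration is the canonical one, up to quasi-isomorphism and reindexing. On cohomology sheaves, the map to $j_*\cA_{F_n}$ sends $g_{ij}$ to $e_{ij}$, by the choice of $(\Delta,g)$.

Filter $Y$ by word length in the $w_b$. The map $Y\to\Gamma(M^n,\cY)$ preserves filtrations. We obtain a morphism from the spectral sequence of $Y$ to $\cE(M,n,\Q)^{\Sigma_n}$. On the first term, it is the algebra map
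$$(H^{\otimes n})^{\Sigma_n}\otimes\land(w_b)\longrightarrow C_n^H,\qquad w_b\longmapsto\av(e_{12}b_1).$$

Let $S_m\subset S$ be spanned by the averages of the tensors having at most $m$ factors different from~$1$. Then $S_mS_2\subset S_{m+2}$ and $dw_b\in S_2$. Hence
$$U=\bigoplus_{2r\leq n}S_{n-2r}\otimes\land^r(w_b)$$
is a subcomplex of $Y$. The first term of its spectral sequence has a basis made of elements
$$\av(a^1\otimes\cdots\otimes a^k\otimes1\otimes\cdots\otimes1)\;w_{b^1}\cdots w_{b^r},\qquad a^i\in H^{>0},\quad k+2r\leq n.$$
Only matchings contribute to $C_n^H$. So, in the notation of \eqref{eq:CnH}, such an element is sent to a non-zero multiple of
$$1^{n-2r-k}\wedge a^1\wedge\cdots\wedge a^k\otimes s^{N-1}b^1\wedge\cdots\wedge s^{N-1}b^r,$$
plus terms in which some $a^i$ has fallen on an edge. These terms have more factors $1$ in $\land^{n-2r}H$. The map on first terms is thus triangular and bijective. Therefore $H(U)\to H^*(C_n(M))$ is an isomorphism.
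\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi=[\kappa,W]\in Z_{A^e}(K_2)$. The class $[\kappa]$ acts by zero on $H(K_2)=H_c^*(F_2)$. By Poincar\'e duality it restricts to zero on $F_2$. By the Thom isomorphism it is then a linear combination of the classes $[\Delta b_1]$. Proposition~\ref{prop:key} shows that $\xi^{(n)}$ is a linear combination of the classes $[\Delta b_1,gb_1]^{(n)}$.

Put $T=S\langle w_b\rangle$, with $dw_b=\av(\Delta_{12}b_1)$. By Lemmas~\ref{lem:span} and~\ref{lem:forms}, $\cH_n(A)$ is the image of the composite
$$H(T)\longrightarrow H(Y)\longrightarrow H^*(C_n(M))\longrightarrow\End_\Q\big(H_c^*(C_n(M))\big),$$
whose last arrow is given by the cup product. The first arrow is onto, because symmetrization of words is a chain section of $T\to Y$. The second is onto by Proposition~\ref{prop:onto}. The third is injective by Poincar\'e duality, since $C_n(M)$ is orientable for $N$ even. Hence $\cH_n(A)\cong H^*(C_n(M))$.
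\end{proof}

\begin{remark}\label{rem:recipe}
The proof gives a way to compute. Take any cocycle $\Delta\in A^e$ representing a non-zero multiple of the diagonal class, and \emph{any} null-homotopy $G$ of $\Delta$ on $K_2$, in the sense of Section~\ref{sec:operators}. By Proposition~\ref{prop:key}, the finitely many classes $[\Delta b_1,Gb_1]^{(n)}$ span all the $\xi^{(n)}$. So $H^*(C_n(M))$ is the quotient of $H(S\langle w_b\rangle)$ by the annihilator of $H(K_n^{\Sigma_n})$, for the action defined by $G$.
\end{remark}

\section{Poincar\'e duality models}\label{sec:PD}

\begin{proof}[Proof of Theorem~\ref{thm:PD}]
Choose a quasi-isomorphism $A\to P$ from a Sullivan model of $M$. Let $\Delta\in P\otimes P$ be the diagonal element of $P$. It is a symmetric cocycle, it represents a non-zero multiple of the diagonal class, and it satisfies
$$(a_1-a_2)\Delta=0,\qquad\textstyle(\int\otimes\int)(\Delta\,a_1)=\int a .$$
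Consider the cdga
$$\widehat E=\big(\land(e_{ij})\otimes P^{\otimes n}\big)\big/\big(e_{ij}(a_i-a_j)\big),\qquad de_{ij}=\Delta_{ij},$$
in which the three-term relation is not imposed. By \eqref{eq:CnH}, $C_n^P$ is the quotient of $\widehat E^{\Sigma_n}$ by the invariants supported on the graphs which are not matchings.

The formula $e_{ij}\mapsto\Delta_{ij}\,\partial/\partial\eps_{ij}$ makes $K_n(P)$ an equivariant $\widehat E$-module. Indeed, this operator is well defined because $\Delta_{ij}(a_i-a_j)=0$, and its commutator with the differential is $\Delta_{ij}$.

Choose a cocycle $\widetilde\Delta\in A^e$ whose image in $P\otimes P$ is $\Delta+d\eta$. Then $G=e_{12}+\eta$ is a null-homotopy of $\widetilde\Delta$ on $K_2(P)\simeq K_2(A)$. The operator $e_{12}+\eta_{12}$ on $K_n(P)$ preserves $Q$. The quasi-isomorphism $\Phi(K_2(P))\to K_n(P)/Q$ intertwines it with $\Phi(G)$. By Remark~\ref{rem:recipe} and Lemma~\ref{lem:span}, $\cH_n(A)$ is therefore the image of $H(T)$ acting on $H(K_n(P)^{\Sigma_n})$ through the morphism
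$$T=S\langle w_b\rangle\longrightarrow\widehat E^{\Sigma_n},\qquad w_b\longmapsto\av\big((e_{12}+\eta_{12})b_1\big).$$

Let $L\subset K_n(P)^{\Sigma_n}$ be the subcomplex supported on matchings. It has the same cohomology, by Lemma~\ref{lem:matchings}. Extend $\int^{\otimes n}$ to a chain map $\int\colon K_n(P)\to\Q$ by zero on the graphs with at least one edge. On $H(L)=H_c^*(C_n(M))$, this is a non-zero multiple of integration. So, by Theorem~\ref{thm:main} and Poincar\'e duality, the map
$$\textstyle\rho\colon H(T)\longrightarrow H(L)^\vee,\qquad\rho(t)(l)=\int t\cdot l,$$
is surjective and has the same kernel as $H(T)\to\cH_n(A)$.

Now pair $e_\Gamma P^\Gamma\subset\widehat E$ with $\eps_{\Gamma'}P^{\Gamma'}$, for a matching $\Gamma'$, by $(t,l)\mapsto\int t\cdot l$. The result is zero unless $\Gamma=\Gamma'$. For $\Gamma=\Gamma'$ it is, up to sign, the perfect pairing of the Poincar\'e duality algebra $P^\Gamma$. Taking invariants, we get an isomorphism of complexes $C_n^P\cong L^\vee$, up to a shift. It identifies $\rho$ with the algebra map $H(T)\to H(C_n^P)$.

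The algebras $H(C_n^P)$ and $\cH_n(A)$ are thus quotients of $H(T)$ by the same ideal.
\end{proof}

\section{Two manifolds with the same cohomology algebra}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. Let $q=1$ or $q=3$, and put $N=7q-3$. Consider the Poincar\'e duality algebra
$$P=\land(a,b,z,y),\qquad da=db=0,\quad dz=ab,\quad dy=az,$$
with $|a|=|b|=q$, $|z|=2q-1$ and $|y|=3q-2$. For $q=1$ it is the model of a $4$-dimensional nilmanifold $M$. For $q=3$ it is the model of a closed simply connected smooth manifold $M$ of dimension $18$, by the realization theorem \cite[Theorem~13.2]{Su}, since $4\nmid18$.

The only monomials with non-zero differential are $z$, $y$, $by$ and $zy$, with $d(by)=abz$ and $d(zy)=aby$. So $H$ has the basis
\begin{equation}\label{eq:basis}
1,\quad a,\quad b,\quad bz,\quad ay,\quad azy,\quad bzy,\quad\Omega=abzy.
\end{equation}
Among the classes of positive degree, the only non-zero products are those of the pairs $(a,bzy)$, $(b,azy)$ and $(bz,ay)$. Hence $H$ is also the cohomology algebra of
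$$M'=(S^q\times S^{6q-3})\,\#\,(S^q\times S^{6q-3})\,\#\,(S^{3q-1}\times S^{4q-2}).$$

The manifold $M'$ is formal. We recall the argument, as $M'$ need not be simply connected. Pull back volume forms with small supports from the six spheres, so as to avoid the gluing discs. The products of these six forms vanish, except for the three dual pairs. By Poincar\'e duality we can choose a complement $C$ of the closed $(N-1)$-forms whose products with those of the six forms which have degree~$1$ have integral zero. The span of $1$, the six forms, $C$ and all the $N$-forms is a quasi-isomorphic subalgebra of the de Rham algebra. It maps quasi-isomorphically onto $H\otimes\R$, by killing $C$ and integrating the $N$-forms. Formality descends from $\R$ to $\Q$ \cite{HS}.

By Theorem~\ref{thm:PD}, we have to compare $H(C_n^P)$ with $H(C_n^H)$. By \eqref{eq:CnH}, $\bigoplus_nC_n^P$ is a free graded commutative algebra for the \emph{shuffle} product, which we write by juxtaposition. Its generators are $v_u=u\in C_1^P$ and $w_u=e_{12}u_1\in C_2^P$, linear in $u\in P$. The differential is a derivation for this product. Up to the choice of orientation, $\Delta=\prod_{x}(x_1-x_2)$, where $x$ runs over $a,b,z,y$. So, for a monomial $u$,
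$$dv_u=v_{du},\qquad dw_u=\delta(u)-w_{du},\qquad\delta(u)=\sum\pm\,v_{uu'}v_{uu''},$$
the sum being over the unordered factorizations $u'u''$ of the complementary monomial. (For $u=\Omega$ this reads $\delta(\Omega)=\pm\frac12v_\Omega^2$.)

For $c=a$ or $c=b$, \emph{cup} multiplication by $\sum_ic_i$ is the shuffle derivation $D_c$ defined by
$$D_cv_u=v_{cu},\qquad D_cw_u=-2\,w_{cu}.$$
The classes $\sum a_i$ and $\sum b_i$ span the cohomology of degree $q$. Let $\Theta_r\subset H(C_n^P)$ be the filtration by the number of generators $w$. By Theorems~\ref{thm:PD} and~\ref{thm:collapse}, $H(C_n^P)$ and $H(C_n^H)$ have the same dimension. The associated graded algebra of this filtration is therefore $H(C_n^H)$.

\begin{lemma}\label{lem:hidden}
For $n\geq3$ there is a class $\zeta\in\Theta_1$ such that $D_b\zeta\in\Theta_0$ and $D_b\zeta\notin D_a\Theta_0+D_b\Theta_0$.
\end{lemma}

\begin{proof}
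We have
\begin{align*}
\delta(a)&=\pm v_av_\Omega\pm v_{ab}v_{azy}\pm v_{az}v_{aby}\pm v_{ay}v_{abz},\\
\delta(bz)&=\pm v_{bz}v_\Omega\pm v_{abz}v_{bzy}.
\end{align*}
So, for suitable signs, the elements
$$\widetilde w_a=w_a\pm v_zv_{azy}\pm v_yv_{aby}\pm v_{ay}v_{by},\qquad\widetilde w_{bz}=w_{bz}\pm v_{by}v_{bzy}$$
satisfy $d\widetilde w_a=\pm v_av_\Omega$ and $d\widetilde w_{bz}=\pm v_{bz}v_\Omega$. For a suitable sign again,
$$\zeta=v_{bz}^{\,n-3}\big(v_{bz}\,\widetilde w_a\pm v_a\,\widetilde w_{bz}\big)$$
is a cocycle of $C_n^P$. Its leading term in $C_n^H$ is killed by $D_b$, because $b\cdot a=b\cdot bz=0$ in $H$. Hence $D_b\zeta\in\Theta_0$.

Let $\alpha$ be an even variable and $\beta$ an odd one. Define a morphism $\lambda\colon\bigoplus_nC_n^P\to\land(\alpha,\beta)$ for the shuffle product by
$$\lambda(v_{bz})=\alpha,\qquad\lambda(v_{azy})=\beta,\qquad\lambda(w_{ab})=\lambda(\delta(z))=\pm\alpha\beta,$$
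and by zero on the generators indexed by the other monomials. The monomials $bz$ and $azy$ do not occur in $dP$, and $\lambda(\delta(u))=0$ for every monomial $u\neq z$. Thus $\lambda d=0$, and $\lambda$ is defined on cohomology.

The space $\Theta_0$ is spanned by products of elements $v_u$ with $u$ in the list \eqref{eq:basis}. For these $u$, neither $au$ nor $bu$ is $\pm bz$ or $\pm azy$. So $\lambda$ vanishes on $D_a\Theta_0+D_b\Theta_0$. On the other hand $D_bv_{bz}=0$ and $\lambda(v_a)=\lambda(v_{ab})=0$. Hence
$$\lambda(D_b\zeta)=\alpha^{n-2}\lambda(D_b\widetilde w_a)=\alpha^{n-2}\lambda(\pm2w_{ab}\pm v_{bz}v_{azy})=(\pm2\pm1)\,\alpha^{n-1}\beta.$$
This is non-zero whatever the signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $J\subset H(C_n^P)$ and $J'\subset H(C_n^H)$ be the ideals generated, for the cup product, by the classes of degree $q$. The associated graded space of $J$ contains $J'$. In filtration zero, $J'$ is $D_a\Theta_0+D_b\Theta_0$, and $J\cap\Theta_0$ is strictly larger by Lemma~\ref{lem:hidden}. So $\dim J>\dim J'$, and the algebras $H^*(C_n(M);\Q)$ and $H^*(C_n(M');\Q)$ are not isomorphic.
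\end{proof}

\section{Coefficients in $\F_p$, $p>n$}\label{sec:modp}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
It is enough to show that $H^*(C_n(M);\bk)$ and $H(C_n^H,d)$ have the same total dimension.

Consider the complex $\bigoplus_\Gamma\eps_\Gamma^*\,C_*(M^\Gamma;\bk)$ of singular chains, where $\Gamma$ runs over the graphs on $m\leq n$ vertices. Its differential is the singular boundary plus the signed sum of the maps which delete an edge. By the resolution of sheaves in the proof of Lemma~\ref{lem:forms}, it computes the Borel--Moore homology of $F_m$. Let $\cB_m$ be the $\Sigma_m$-coinvariants of the subcomplex supported on matchings. The proof of Lemma~\ref{lem:matchings} only requires $m!$ to be invertible. It shows that
$$H_*(\cB_m)\cong H_*^{BM}(C_m(M);\bk)\cong H^{mN-*}(C_m(M);\bk).$$

The Eilenberg--Zilber shuffle map is strictly associative and commutative. It gives graded commutative products $\cB_m\otimes\cB_{m'}\to\cB_{m+m'}$, which correspond to the superposition product of \cite{RW}.

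Let $c$ run through a homogeneous basis of $H_*(M;\bk)$, and choose cycles $x_c\in\cB_1$ representing it. Write $\sum c'\otimes c''$ for the coproduct of $c$. The image of $x_c$ under the diagonal map is homologous to $\sum x_{c'}x_{c''}$ in $C_*(M^2;\bk)_{\Sigma_2}$. Hence there is an element $y_c\in\cB_2$, equal to $\eps_{12}^*x_c$ plus a chain of $M^2$, such that $\partial y_c=\sum x_{c'}x_{c''}$.

Give $x_c$ weight $1$ and $y_c$ weight $2$. We obtain a chain map to $\cB_n$ from the part of weight $n$ of the free graded commutative algebra $(\land(x_c,y_c),\partial)$. Filter the source by the number of generators $y$, and the target by the number of edges. By the K\"unneth theorem and the exactness of $\Sigma_n$-coinvariants, the map is an isomorphism on the first terms of the spectral sequences. It is thus a quasi-isomorphism.

Finally, Poincar\'e duality turns the coproduct of $H_*(M;\bk)$ into the map $b\mapsto\Delta b_1$ from $H$ to $H\otimes H$. So the source is isomorphic to $(C_n^H,d)$, after reversing the grading and rescaling the $y_c$.
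\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M.~Bendersky and S.~Gitler, \emph{The cohomology of certain function spaces}, Trans. Amer. Math. Soc. 326 (1991).

\bibitem{CW} R.~Campos and T.~Willwacher, \emph{A model for configuration spaces of points}, Algebr. Geom. Topol. 23 (2023); arXiv:1604.02043.

\bibitem{CZ} M.~Chen and A.~Y.~Zhang, \emph{Mod $p$ homology of unordered configuration spaces of surfaces}, arXiv:2208.10293.

\bibitem{CT} F.~Cohen and L.~Taylor, \emph{Computations of Gelfand--Fuks cohomology, the cohomology of function spaces, and the cohomology of configuration spaces}, Lecture Notes in Math. 657, Springer, 1978.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{FTa} Y.~F\'elix and D.~Tanr\'e, \emph{The cohomology algebra of unordered configuration spaces}, arXiv:math/0311323.

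\bibitem{FTh} Y.~F\'elix and J.-C.~Thomas, \emph{Rational Betti numbers of configuration spaces}, Topology Appl. 102 (2000).

\bibitem{Ha} S.~Halperin, \emph{Lectures on minimal models}, M\'em. Soc. Math. France 9--10 (1983).

\bibitem{HS} S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. 32 (1979).

\bibitem{Id1} N.~Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. 216 (2019).

\bibitem{Id2} N.~Idrissi, \emph{Homotopy invariance of configuration spaces I: Highly connected manifolds}, arXiv:2612.11876.

\bibitem{Kn} B.~Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Kr} I.~Kriz, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem{LS1} P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

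\bibitem{LS2} P.~Lambrechts and D.~Stanley, \emph{A remarkable DGmodule model for configuration spaces}, Algebr. Geom. Topol. 8 (2008).

\bibitem{LoS} R.~Longoni and P.~Salvatore, \emph{Configuration spaces are not homotopy invariant}, Topology 44 (2005).

\bibitem{NW} F.~Naef and T.~Willwacher, \emph{String topology and configuration spaces of two points}, preprint, 2019.

\bibitem{Pe} D.~Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. 156 (2020).

\bibitem{Qu} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970.

\bibitem{RW} O.~Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an appendix with Q.~P.~Ho, arXiv:2306.02345.

\bibitem{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem{To} B.~Totaro, \emph{Configuration spaces of algebraic varieties}, Topology 35 (1996).

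\bibitem{Wi} T.~Willwacher, \emph{Models for configuration spaces of points via obstruction theory}, preprint, 2023.

\end{thebibliography}

\end{document}
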